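\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\ol}[1]{\overline{\mathbf{#1}}}
\newcommand{\hs}{\hat{\mathbf h}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}

\title[Optimal lifting on hypersurfaces]{Optimal lifting and Poisson statistics \\ for rational points on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth, everywhere locally soluble hypersurface $X\subset\mathbb P^{s-1}_{\Q}$ of degree $d\ge3$ we prove that almost every point of $X(\Z/q\Z)$ lifts to a rational point of height
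\[ q^{(s-2)/(s-d)+o(1)}, \]
provided that $s\ge 2^{d+1}(d^2+d)^8$ and $q$ is composed of primes of good reduction. The exponent is best possible. We deduce this from a formula for the first $m$ moments of the number of rational points of bounded height in a residue class, which are those of a Poisson distribution when $s\gg_d m^{8d}$. A further consequence is that the least height of a lift, suitably normalised, is exponentially distributed up to an error that decays rapidly with $s$.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical question whether a solution of a congruence is the reduction of a solution of the corresponding equation. Affirmative answers include the approximation theorems for quadratic forms and algebraic groups, and each of them raises the problem of how large the smallest lift has to be. The box principle gives a lower bound, since there must be as many small solutions as there are residue classes to be covered. One speaks of \emph{optimal lifting} if this bound is essentially attained for almost all classes.

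In 2015 Sarnak \cite{sarnak} showed that almost every element of $\mathrm{SL}_2(\Z/q\Z)$ lifts to an element of $\mathrm{SL}_2(\Z)$ of size $q^{3/2+\epsilon}$, although some elements need size $q^2$. For squarefree $q$ the analogue for $\mathrm{SL}_n$ follows from work of Assing and Blomer \cite{AB} and of Jana and Kamber \cite{JK}. Kamber and Lavner \cite{KL} treated the projective action of $\mathrm{SL}_3$, and Golubev and Kamber \cite{GK} conjecture optimal lifting for congruence subgroups in general. These results, like those of Gorodnik and Nevo \cite{GN} on homogeneous varieties, depend on a transitive group action.

The circle method needs no such action. It shows that rational points on a smooth hypersurface of large dimension are equidistributed to any fixed modulus \cite{birch,peyre}, and van Ittersum \cite{vI} has given a quantitative version in which lifts are bounded by a large power of $q$. For quadrics much more is known. Following work of Sardari \cite{sardari} in the affine setting, Huang, Schindler and Shute \cite{HSS} count the points of height at most $P$ in every class modulo $q$ when $P\ge q^{2+\epsilon}$. This range is sharp if all classes are to be covered. They expect a wider range for suitably generic classes, but remark that this seems to be out of reach both of their method and of Birch's. Matsuzawa and Suzuki \cite{MS} count points in small adelic neighbourhoods on average over all hypersurfaces. As far as we know, optimal lifting has not been established for any smooth hypersurface of degree at least three.\\

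In this paper we establish it for all such hypersurfaces of large dimension. Let $F\in\Z[x_1,\ldots,x_s]$ be a non-singular form of degree $d\ge3$, and suppose throughout that the hypersurface $X$ given by $F=0$ has points over $\R$ and every $\Q_p$. The height of a rational point is the maximum norm of a primitive integral representative. If $s>(d-1)2^d$, then by Birch's theorem \cite{birch} the number of points of $X(\Q)$ of height at most $P$ is asymptotic to $c_XP^{s-d}$, where $c_X>0$.

Call $q$ \emph{admissible} if $X$ has smooth reduction at every prime dividing $q$. Let $X_q=X(\Z/q\Z)$ be the set of primitive zeros of $F$ modulo $q$, taken up to units, so that $|X_q|=q^{s-2+o(1)}$. For $a\in X_q$ denote by $N(P;a)$ the number of points of $X(\Q)$ of height at most $P$ that reduce to $a$. Its expected value is
\[ \kappa=c_XP^{s-d}/|X_q|. \]
Finally, write $(N)_k=N(N-1)\cdots(N-k+1)$ and
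\[ r=\binom{m+d-1}{d}. \]

\begin{thm}\label{moments}
Let $d\ge3$ and $m\ge2$, put $\delta=(dr)^{-4}$, and suppose that
\[ s\ge 2^{d+1}(dr)^8. \]
If $q$ is admissible, $P\ge1$ and $\kappa\ge P^{-\delta}$, then
\[ \frac1{|X_q|}\sum_{a\in X_q}\big(N(P;a)\big)_k=\kappa^k\big(1+O(P^{-\delta})\big)\qquad(1\le k\le m). \]
The implied constant depends only on $F$ and $m$.
\end{thm}

These are the factorial moments of a Poisson distribution with mean $\kappa$. The theorem includes the range in which $\kappa$ is bounded, where no asymptotic formula for a single class can hold. We therefore count $m$-tuples of zeros with $\B x_i\equiv\lambda_i\B x_1\pmod q$ for fixed multipliers $\lambda_i$. After a lattice reduction the values $F(\B x_i)$ become linear combinations of the coefficients of $F(t_1\B u_1+\cdots+t_m\B u_m)$. Brandes \cite{brandes} has shown that Weyl differencing controls each of these coefficients separately. The linear combinations have very large coefficients of their own, but we show that for $d\ge3$ this creates no unexpected major arcs. For a sparse set of multipliers some of the $\B u_l$ are too short for differencing, and much of our effort goes into bounding their contribution.\\

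The case $m=2$ solves the lifting problem. Let $h(a)$ be the least height of a rational point reducing to $a$.

\begin{thm}\label{lifting}
Let $d\ge3$ and $s\ge2^{d+1}(d^2+d)^8$, put $\delta=(d^2+d)^{-4}$, and let $q$ be admissible. Whenever $P\ge1$ and $\kappa\ge1$, one has
\begin{equation}\label{variance}
\frac1{|X_q|}\sum_{a\in X_q}\Big(\frac{N(P;a)}{\kappa}-1\Big)^2=\frac1\kappa+O(P^{-\delta}).
\end{equation}
Moreover, for every $K\ge1$ the inequalities
\[ K^{-1}|X_q|^{1/(s-d)}<h(a)\le K|X_q|^{1/(s-d)} \]
hold for all $a\in X_q$ apart from a proportion $O(K^{d-s}+q^{-\delta})$.
\end{thm}

In particular, $h(a)=q^{(s-2)/(s-d)+o(1)}$ for almost all $a$, and the rational points become equidistributed as soon as they outnumber the classes by an unbounded factor. The exponent is close to $1$, so that we are far beyond the range $P\ge q^{2+\epsilon}$ mentioned above. Exceptional classes cannot be avoided, and we shall give examples with $h(a)\gg q^d$. Our condition on $s$ exceeds Birch's by a factor polynomial in $d$. We have not tried to minimise this factor.

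The higher moments describe what happens at the threshold itself.

\begin{thm}\label{poisson}
Let $d$, $m$, $s$ and $\delta$ be as in Theorem \ref{moments}, and fix $t>0$. For admissible $q$ choose $P$ so that $\kappa=t$. Then for $0\le k<m$ one has
\[ \left|\frac{|\{a\in X_q: N(P;a)=k\}|}{|X_q|}-\frac{e^{-t}t^k}{k!}\right|\le\frac{t^m}{k!\,(m-k)!}+O_t(q^{-\delta}). \]
\end{thm}

Since $r\le m^d$, one may take $m\gg_d s^{1/(8d)}$. The case $k=0$ then shows that for large $q$ the proportion of $a\in X_q$ with $c_Xh(a)^{s-d}>t|X_q|$ is
\[ e^{-t}+O_{d,t}\big(\exp(-s^{1/(8d)})\big). \]
This may be compared with rational points in Euclidean space, whose fine-scale statistics are governed by random lattices \cite{AGM}.

\section{Notation and setting}

We write $|\B x|$ for the maximum norm, $\|x\|$ for the distance from $x$ to $\Z$, and $e(x)=e^{2\pi ix}$. Standard basis vectors are denoted by $\B e_i$. Implied constants may depend on $F$, $m$ and an arbitrarily small $\epsilon>0$, whose value may change between occurrences, but on nothing else. We shall often use the fact that a complex algebraic set of dimension at most $k$ and of bounded degree contains $O(H^k)$ integral points of norm at most $H$, for $H\ge1$ (see \cite[Lemma 3.1]{birch}).

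Put $D=dr$. As $r\ge\binom{m+2}3\ge m^2$, the hypotheses of Theorem \ref{moments} give
\begin{equation}\label{Dfacts}
D\ge12,\quad dm^2\le dr\le D,\quad dm\le D/2,\quad m+1\le D/4,\quad s\ge2^{d+1}D^8.
\end{equation}
We fix the parameters
\[ \theta=D^{-2},\qquad\delta=D^{-4},\qquad\rho=2^dD^4,\qquad\eta=\tfrac13\,2^{-d}D^{-7}. \]
Nothing about $D$ will be used except \eqref{Dfacts}. These inequalities persist if $D$ is kept fixed while $m$, and with it $r$, is decreased. Hence our lemmata hold for all smaller $m\ge1$ with the same parameters, and it suffices to prove Theorem \ref{moments} for $k=m$.

Let $I(\beta)=\int_{[-1,1]^s}e(\beta F(\B x))\D\B x$, and put
\[ \sigma_\infty=\int_\R I(\beta)\D\beta,\qquad\sigma_p=\lim_{k\to\infty}p^k\vol\{\B x\in\Z_p^s:p^k\mid F(\B x)\}. \]
Birch \cite{birch} shows that $I(\beta)\ll(1+|\beta|)^{-2}$, that these densities are positive and that $\prod_p\sigma_p$ converges absolutely. The primitive vectors contribute $\sigma_p^*=(1-p^{d-s})\sigma_p$ to $\sigma_p$, and $2c_X=\sigma_\infty\prod_p\sigma_p^*$. If $p$ is admissible and $\B y$ is a primitive zero of $F$ modulo $p^v$, then Hensel's lemma gives
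\begin{equation}\label{hensel}
p^k\vol\{\B x\in\Z_p^s:\B x\equiv\B y\ (\mathrm{mod}\ p^v),\ p^k\mid F(\B x)\}=p^{-v(s-1)}\qquad(k\ge v\ge1).
\end{equation}
For admissible $q$ it follows that
\begin{equation}\label{Xq}
\varphi(q)|X_q|=q^{s-1}\prod_{p\mid q}\sigma_p^*\asymp q^{s-1}.
\end{equation}
The condition $\kappa\ge P^{-\delta}$ therefore bounds $q$ in terms of $P$. We may thus assume that $P$ is large, and then
\begin{equation}\label{range}
q\le P\qquad\text{and}\qquad q^{s-2}\le P^{s-d+2\delta}.
\end{equation}
The second inequality is not used before section \ref{sec-proof}.\\

A \emph{type} is a vector $\bl\in((\Z/q\Z)^\times)^m$, taken up to a common unit factor. We say that $\ol x=(\B x_1,\ldots,\B x_m)\in\Z^{ms}$ has type $\bl$ if $\lambda_1\B x_i\equiv\lambda_i\B x_1\pmod q$ for all $i$. Such a tuple is a \emph{cluster} if the $\B x_i$ are primitive zeros of $F$ with $|\B x_i|\le P$ that represent distinct points. The type of a cluster is unique. If $Z(\bl)$ is the number of clusters of type $\bl$, we therefore have
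\begin{equation}\label{start}
2^m\sum_{a\in X_q}\big(N(P;a)\big)_m=\sum_{\bl}Z(\bl).
\end{equation}

A \emph{relation} for $\bl$ is a vector $\B c\in\Z^m$ with $\B c\cdot\bl\equiv0\pmod q$, and its \emph{size} is $|\B c|P/q$. Note that a relation with exactly one non-zero entry has size at least $P$. For $\B c\in\CC^m$ we write
\[ \B u(\B c)=q^{-1}(c_1\B x_1+\cdots+c_m\B x_m). \]
If $\ol x$ is a cluster and $\B c$ is a relation of size $H$ for its type, then $\B u(\B c)$ is an integral vector of norm $O(H)$. We call $\bl$ \emph{balanced} if all its non-zero relations have size greater than $P^\theta$.

\begin{lem}\label{few}
The number of unbalanced types is $O(q^{m-1}P^{(m+2)\theta-1})$.
\end{lem}
\begin{proof}
There are none unless $m\ge2$ and $q\ge P^{1-\theta}$. Normalise $\lambda_1=1$. There are $O(P^{m\theta})$ candidates for a non-zero relation $\B c$ of size at most $P^\theta$, and each has $c_i\ne0$ for some $i\ge2$. Given $\B c$ and the other entries of $\bl$, there are at most $|c_i|\le P^\theta$ choices for $\lambda_i$. This gives $O(P^{(m+1)\theta}q^{m-2})$ types.
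\end{proof}

To a type $\bl$ we attach the lattice
\[ L=\{\B z\in\Z^m:\lambda_1z_i\equiv\lambda_iz_1\ (\mathrm{mod}\ q)\text{ for all }i\}. \]
It contains $q\Z^m$ and has determinant $q^{m-1}$.

\begin{lem}\label{basis}
The lattice $L$ has a basis $\B b_1,\ldots,\B b_m$ for which the numbers $U_l=P/|\B b_l|$ satisfy
\[ 1\ll U_1\le\cdots\le U_m\le P,\qquad U_1\cdots U_m\asymp P^mq^{1-m}, \]
and such that the coordinates of any $\B z=\sum t_l\B b_l\in\R^m$ satisfy $t_l\ll U_l|\B z|/P$. One has $t_l=\B c_l\cdot\B z/q$, where the $\B c_l$ are linearly independent relations and $\B c_l$ has size $O(U_l)$. In particular, $U_1\gg P^\theta$ if $\bl$ is balanced.
\end{lem}
\begin{proof}
By Minkowski's theory there is a basis with $\prod|\B b_l|\asymp\det L$ (see \cite[Chapter 12]{dav}), and Cramer's rule gives $t_l\ll|\B z|/|\B b_l|$. Taking $\B z=q\B e_i$ shows that $\B c_l$ is integral with $|\B c_l|\ll q/|\B b_l|$. Taking $\B z\equiv\bl\pmod q$ shows that it is a relation. Its size is at least $1$, whence $U_l\gg1$.
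\end{proof}

The tuples of type $\bl$ are parametrised by $\ol u=(\B u_1,\ldots,\B u_m)\in\Z^{ms}$ through
\[ \B x_i=\sum_{l=1}^mb_{l,i}\B u_l,\qquad\B u_l=\B u(\B c_l). \]
Those with $|\ol x|\le P$ lie in the box $\mathfrak U$ defined by $|\B u_l|\le CU_l$, where $C$ is a large constant. Put
\[ V=(U_1\cdots U_m)^s,\qquad\mathcal E=P^{m(s-d)}q^{-(m-1)(s-1)}\asymp VP^{-dm}q^{m-1},\qquad\mathcal M_m=q^{m-1}\mathcal E. \]
Thus $\mathfrak U$ has $O(V)$ points, and $\mathcal E$ is the order of magnitude one expects for $Z(\bl)$.

Let $J$ be the set of the $r$ unordered $d$-tuples of elements of $\{1,\ldots,m\}$. For any tuple $\B j$ of indices we write $t_{\B j}=t_{j_1}t_{j_2}\cdots$, and likewise $U_{\B j}$ and $\B b_{\B j}$, vectors in $\R^m$ being multiplied coordinatewise. Define $F_{\B j}\in\Z[\ol u]$ by
\begin{equation}\label{expand}
F(t_1\B u_1+\cdots+t_m\B u_m)=\sum_{\B j\in J}t_{\B j}F_{\B j}(\ol u).
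\end{equation}
For $\ba\in\R^m$ we then have
\begin{equation}\label{phase}
\sum_{i=1}^m\alpha_iF(\B x_i)=\sum_{\B j\in J}\alpha_{\B j}F_{\B j}(\ol u),\qquad\text{where }\alpha_{\B j}=\ba\cdot\B b_{\B j}.
\end{equation}
Let $\Phi$ be the symmetric integral $d$-linear form with $\Phi(\B x,\ldots,\B x)=d!\,F(\B x)$, and let $\Delta_{j,\B h}$ be the forward difference with step $\B h$ in the $j$th vector variable. Comparing coefficients in \eqref{expand}, one sees that $\Delta_{j_1,\B h_1}\cdots\Delta_{j_d,\B h_d}$ sends $F_{\B j}$ to $\Phi(\B h_1,\ldots,\B h_d)$ and annihilates the other $r-1$ polynomials. Finally, put
\[ \mathcal W=\{(\B h_1,\ldots,\B h_{d-1})\in\CC^{(d-1)s}:\Phi(\B h_1,\ldots,\B h_{d-1},\B e_\nu)=0\quad(1\le\nu\le s)\}. \]
Since $F$ is non-singular, this cone meets the diagonal only at the origin. As in \cite[Lemma 3.3]{birch}, it follows that
\begin{equation}\label{dimW}
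\dim\mathcal W\le(d-2)s.
\end{equation}

\section{Weyl differencing}

We first record the inequality of Davenport and Birch for boxes with unequal sides. In this section $\mathfrak B\subset\Z^{ms}$ is a box in which each coordinate of $\B u_l$ takes at most $Y_l$ consecutive values, and $Y=\max Y_l$.

\begin{lem}\label{weyl}
Let $G(\ol u)$ be a real polynomial of degree at most $k$, where $2\le k\le d$. Let $\B j=(j_1,\ldots,j_k)$, and suppose that the multilinear form
\[ \Gamma(\B h_1,\ldots,\B h_k)=\Delta_{j_1,\B h_1}\cdots\Delta_{j_k,\B h_k}G \]
is symmetric. For $2\le Q\le\min Y_l$ let $\mathcal H$ be the set of integral $\hs=(\B h_1,\ldots,\B h_{k-1})$ with $|\hs|\le Q$ and $\|\Gamma(\hs,\B e_\nu)\|\le Q^{k-1}/Y_{\B j}$ for all $\nu$. Then
\[ \Big|(Y_1\cdots Y_m)^{-s}\sum_{\ol u\in\mathfrak B}e(G(\ol u))\Big|^{2^{k-1}}\ll(\log Y)^sQ^{-(k-1)s}|\mathcal H|. \]
\end{lem}
\begin{proof}
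By symmetry we may assume that $Y_{j_k}$ is the largest of the $Y_{j_t}$. Apply Cauchy's inequality in the variables $\B u_{j_1},\ldots,\B u_{j_{k-1}}$ in turn. The phase becomes linear, and the coefficient of the $\nu$th coordinate of $\B u_{j_k}$ is $\Gamma(\hs,\B e_\nu)$. Hence the left hand side is
\[ \ll(Y_{j_1}\cdots Y_{j_{k-1}})^{-s}\sum_{|\B h_t|<Y_{j_t}}\prod_{\nu=1}^s\min\big\{1,(Y_{j_k}\|\Gamma(\hs,\B e_\nu)\|)^{-1}\big\}. \]
By the box principle, as in \cite[Lemma 13.2]{dav}, the sum is at most $O((\log Y)^s)$ times the number of $\hs$ in the same range with $\|\Gamma(\hs,\B e_\nu)\|<1/Y_{j_k}$ for all $\nu$.

We now use \cite[Lemma 12.6]{dav}. Given $s$ real linear forms $\ell_\nu$ with a symmetric matrix and $A>1$, let $n(Z)$ count the $\B h\in\Z^s$ with $|\B h|<ZA$ and $\|\ell_\nu(\B h)\|<Z/A$. The lemma states that $n(Z_2)\ll(Z_2/Z_1)^sn(Z_1)$ for $0<Z_1\le Z_2\le1$. We apply it to $\B h_1,\ldots,\B h_{k-1}$ in turn, with $Z_1/Z_2=Q/Y_{j_t}$ at the $t$th step. The condition $Z_2\le1$ holds because $Y_{j_t}\le Y_{j_k}$, and the result follows.
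\end{proof}

The idea of running this argument once for each $\B j\in J$, always arriving at the same form $\Phi$, is due to Brandes \cite[\S3]{brandes}.

\begin{lem}\label{dichotomy}
Let $\alpha_{\B j}$ $(\B j\in J)$ be any real numbers, and suppose that $G-\sum\alpha_{\B j}F_{\B j}$ has degree less than $d$. For $1\le Q\le\min Y_l$ one of the following holds.
\begin{enumerate}[(A)]
\item One has $\sum_{\ol u\in\mathfrak B}e(G(\ol u))\ll(\log2Y)^s(Y_1\cdots Y_m)^sQ^{-4D^8}$.
\item There is a positive integer $g\le Q^D$ with $\|g\alpha_{\B j}\|\le Q^D/Y_{\B j}$ for all $\B j\in J$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $Q$ is large. For $\B j\in J$ apply Lemma \ref{weyl} with $k=d$ and $\Gamma=\alpha_{\B j}\Phi$. If $\mathcal H\subset\mathcal W$, then $|\mathcal H|\ll Q^{(d-2)s}$ by \eqref{dimW}, and (A) follows from $s/2^{d-1}\ge4D^8$. Otherwise some $g_{\B j}=|\Phi(\hs,\B e_\nu)|$ with $\hs\in\mathcal H$ is non-zero, and then
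\[ g_{\B j}\ll Q^{d-1},\qquad\|g_{\B j}\alpha_{\B j}\|\le Q^{d-1}/Y_{\B j}. \]
If this happens for every $\B j$, then (B) holds with $g=\prod g_{\B j}$, because $(d-1)r<D$.
\end{proof}

\section{The major arcs}

Fix a type $\bl$. For $0\le n<m$ let $J_n$ be the set of $\B j\in J$ having at most one entry in $\{1,\ldots,n\}$, counted with multiplicity. Thus $J_0=J$, and the other $J_n$ will be needed in section \ref{sec-unbalanced}. For $\Lambda\ge1$ let $\mathfrak N_n(\Lambda)$ be the set of $\ba\in[0,1)^m$ for which some positive integer $g\le\Lambda$ satisfies
\begin{equation}\label{Ndef}
\|g\ba\cdot\B b_{\B j}\|\le\Lambda/U_{\B j}\qquad(\B j\in J_n).
\end{equation}
We estimate its volume by means of the progression
\[ \mathcal A_n=\Big\{\sum_{\B j\in J_n}w_{\B j}\B b_{\B j}:w_{\B j}\in\Z,\ |w_{\B j}|\le U_{\B j}\Big\}\subset\Z^m. \]
If the bounds $U_{\B j}$ are multiplied by a constant, the resulting set is covered by $O(1)$ translates of $\mathcal A_n$. In proving lower bounds for $|\mathcal A_n|$ we may therefore allow coefficients $w_{\B j}\ll U_{\B j}$.

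\begin{lem}\label{volume}
One has $\vol\mathfrak N_n(\Lambda)\ll\Lambda^{r+1}/|\mathcal A_n|$.
\end{lem}
\begin{proof}
Let $\mathcal A'$ be the progression given by $|w_{\B j}|\le U_{\B j}/(6r\Lambda)$. Then $O(\Lambda^r)$ translates of $\mathcal A'$ cover $\mathcal A_n$. If \eqref{Ndef} holds, then $\|g\ba\cdot\B z\|\le1/6$ for all $\B z\in\mathcal A'$, so that
\[ \Big|\sum_{\B z\in\mathcal A'}e(g\ba\cdot\B z)\Big|\ge\tfrac12|\mathcal A'|. \]
By Parseval's identity this confines $\ba$ to a set of volume at most $4/|\mathcal A'|$. Now sum over $g$.
\end{proof}

\begin{lem}\label{progression}
If $\Pi=U_1\cdots U_n\le P^{1/2}$, then $|\mathcal A_n|\gg P^{dm-\epsilon}q^{1-m}\Pi^{-dm}$.
\end{lem}
\begin{proof}
Let $\mathcal G$ be the set of integral combinations $\sum_{l>n}t_l\B b_l$ with $|t_l|\le CU_l$. Fix $i$. Since $\lambda_i$ is a unit and $q\le P$, every integer in $[1,P]$ is the $i$th coordinate of some $\B z\in L$ with $|\B z|\le P$. These vectors lie in $O(\Pi)$ translates of $\mathcal G$. Hence the $i$th coordinate takes $\gg P/\Pi$ non-zero values on $\mathcal G$, each of size $O(P)$.

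Consider the products $\B z_1\cdots\B z_d$ with $\B z_1\in L$, $|\B z_1|\ll P$ and $\B z_2,\ldots,\B z_d\in\mathcal G$. They are integral combinations of the $\B b_{\B j}$ $(\B j\in J_n)$ with coefficients $O(U_{\B j})$. By the divisor bound, their first coordinates take $\gg P^{-\epsilon}(P/\Pi)^d$ values. Choosing $\B z_1=tq\B e_i$ with $1\le t\le P/q$, we also find among them $\gg P^{-\epsilon}(P/q)(P/\Pi)^{d-1}$ multiples of $\B e_i$. Now take one product for each value of the first coordinate, and add to it such multiples of $\B e_2,\ldots,\B e_m$. All the resulting sums are distinct.
\end{proof}

These bounds allow us to prune. With $\alpha_{\B j}=\ba\cdot\B b_{\B j}$, put
\[ T^\sharp(\ba)=\sup_G\Big|\sum_{\ol u\in\mathfrak U}e\Big(\sum_{\B j\in J}\alpha_{\B j}F_{\B j}(\ol u)+G(\ol u)\Big)\Big|, \]
where $G$ runs over the real polynomials of degree less than $d$.

\begin{lem}\label{pruning}
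If $U_1\ge P^{\theta/2}$ and $0<\zeta\le1$, then
\[ \int_{[0,1)^m}\min\{T^\sharp(\ba),\zeta V\}\D\ba\ll VP^\epsilon\big(\zeta^{1/2}|\mathcal A_0|^{-1}+P^{-dm-1}\big)\ll\mathcal EP^\epsilon(\zeta^{1/2}+P^{-1}). \]
\end{lem}
\begin{proof}
Let $P^{-dm-1}\le t\le1$ and define $Q$ by $t=Q^{-4D^8}$, so that $Q\le U_1$. If $T^\sharp(\ba)>tVP^\epsilon$, then Lemma \ref{dichotomy} with $Y_l=3CU_l$ shows that $\ba\in\mathfrak N_0(Q^D)$. By Lemma \ref{volume} this set has volume
\[ \ll Q^{D(r+1)}/|\mathcal A_0|\le t^{-1/2}/|\mathcal A_0|. \]
For smaller $t$ we bound the volume by $1$. Integrating over $0<t\le\zeta$ gives the first estimate. The second follows from Lemma \ref{progression} with $n=0$.
\end{proof}

We note for later use that Lemma \ref{volume} and the first estimate of Lemma \ref{pruning} use nothing about the $\B b_l$ except integrality. They remain true, with the same $U_l$, if a further integral coordinate is attached to each $\B b_l$ and a further real coordinate to $\ba$.

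For small $\Lambda$ we need the precise shape of $\mathfrak N_0(\Lambda)$. Let $L_d$ be the lattice attached to the type $\bl^d$. It contains all products of $d$ elements of $L$. Among these products are a lift of $\bl^d$ and the vectors $q\B e_i=(q\B e_i)\B z^{d-1}$, where $\B z\in L$ has $z_i=1$. Hence the $\B b_{\B j}$ $(\B j\in J)$ generate $L_d$. The dual lattice $L_d^*$ lies in $q^{-1}\Z^m$ and contains $\Z^m$ with index $q^{m-1}$. By the \emph{order} of $\bx\in\Q^m$ we mean its order modulo $L_d^*$.

\begin{lem}\label{shape}
Let $U_1\ge P^{\theta/2}$ and $\Lambda\le U_1^{1/2}$. Every $\ba\in\mathfrak N_0(\Lambda)$ can be written as $\bx+\bb$, where $\bx\in\Q^m$ has order at most $\Lambda$ and $|\bb|\ll\Lambda P^{-d}$.
\end{lem}
\begin{proof}
Let $g$ be as in \eqref{Ndef}. Define a symmetric $d$-linear form $\Theta$ on $\R^m$ by letting $\Theta(\B b_{j_1},\ldots,\B b_{j_d})$ be $g\ba\cdot\B b_{\B j}$ minus the nearest integer. Then
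\begin{equation}\label{Theta}
\Theta(\B z_1,\ldots,\B z_d)\equiv g\ba\cdot(\B z_1\cdots\B z_d)\pmod1\qquad(\B z_1,\ldots,\B z_d\in L).
\end{equation}
By Lemma \ref{basis} we have $\Theta(\B z_1,\ldots,\B z_d)\ll\Lambda\prod_t(|\B z_t|/P)$ for all real arguments.

Let $i\ne i'$. Since $\B e_i\B e_{i'}=\B 0$, the number $\Theta(q\B e_i,q\B e_{i'},\B b_{j_3},\ldots,\B b_{j_d})$ is an integer. As $d\ge3$ and $q\le P$, it is also $O(\Lambda/U_1)$, and so it vanishes. By linearity $\Theta(\B e_i,\B e_{i'},\cdot,\ldots,\cdot)=0$. Hence $\Theta$ is diagonal, that is,
\[ \Theta(\B z_1,\ldots,\B z_d)=g\bb\cdot(\B z_1\cdots\B z_d),\qquad\text{where }g\beta_i=\Theta(\B e_i,\ldots,\B e_i)\ll\Lambda P^{-d}. \]
Now \eqref{Theta} shows that $g(\ba-\bb)\in L_d^*$.
\end{proof}

\section{Balanced types}

We begin with the singular series. If $\bx\in\Q^m$ has order $g$, then by \eqref{phase} the function $e(\sum\xi_iF(\B x_i))$ has period $g$ in $\ol u$. Let $S(\bx)$ be its mean value. For $v\ge0$ put
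\[ \omega_p(v)=\lim_{k\to\infty}p^{km}\vol\{\ol x\in\Z_p^{ms}:\B x_i\equiv\B x_1\ (\mathrm{mod}\ p^v),\ p^k\mid F(\B x_i)\text{ for all }i\}, \]
and let $\Omega(q)=\prod_p\omega_p(v_p(q))$.

\begin{lem}\label{series}
For every modulus $q$ and every type one has $S(\bx)\ll g^{-m-2}$, where $g$ is the order of $\bx$. The limits $\omega_p(v)$ exist, and
\[ \sum_{\bx\in\Q^m/L_d^*}S(\bx)=q^{(m-1)(s-1)}\Omega(q)\ll1. \]
\end{lem}
\begin{proof}
For $g\ge2$ apply Lemma \ref{dichotomy} with $Y_l=g$ and $Q^D=g/2$. Alternative (B) would give a positive $g'<g$ with $\|g'\bx\cdot\B b_{\B j}\|<1/g$ for all $\B j$. This forces $g'\bx\in L_d^*$, which is impossible. So (A) holds, and the first claim follows. There are at most $g^m$ classes of order $g$, so the series converges absolutely and is $O(1)$. By the Chinese Remainder Theorem it is an Euler product.

Let $v=v_p(q)$. The classes of $p$-power order are the characters of $L_d\otimes\Z_p$. For $k\ge v$, exactly $p^{km-v(m-1)}$ of them are trivial on $p^k\Z_p^m$. The sum of $S(\bx)$ over these is $p^{km-v(m-1)}$ times the proportion of $p$-adic tuples of type $\bl$ with $p^k\mid F(\B x_i)$ for all $i$. The tuples of type $\bl$ have volume $p^{-v(m-1)s}$, and scaling the $\B x_i$ by units reduces us to $\bl=(1,\ldots,1)$. Letting $k\to\infty$, we find that the Euler factor is $p^{v(m-1)(s-1)}\omega_p(v)$.
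\end{proof}

\begin{lem}\label{asymptotic}
Let $U_1\ge P^{\theta/2}$ and $0<P_i\le P$, and put $\gamma=\frac12D^{-3}$. The number of tuples of type $\bl$ with $|\B x_i|\le P_i$ and $F(\B x_i)=0$ for all $i$ is
\[ \sigma_\infty^m\,\Omega(q)(P_1\cdots P_m)^{s-d}+O(\mathcal EP^{-\gamma}). \]
\end{lem}
\begin{proof}
The number in question is $\int_{[0,1)^m}T(\ba)\D\ba$, where $T(\ba)$ is the sum of $e(\sum\alpha_iF(\B x_i))$ over the tuples of type $\bl$ with $|\B x_i|\le P_i$. Put $\Lambda=P^\gamma$. Let $\mathfrak M$ be the union of the cubes $|\ba-\bx|\le C_1\Lambda P^{-d}$ over all $\bx$ of order at most $\Lambda$, where $C_1$ is the implied constant of Lemma \ref{shape}. The cubes are disjoint, since their centres are at least $(q\Lambda^2)^{-1}$ apart.

The conditions $|\B x_i|\le P_i$ can be detected by integrating linear phases against Dirichlet kernels, so that $T(\ba)\ll(\log P)^{ms}T^\sharp(\ba)$. If $\ba\notin\mathfrak M$, then $\ba\notin\mathfrak N_0(\Lambda)$, and Lemma \ref{dichotomy} with $Q^D=\Lambda$ gives $T^\sharp(\ba)\le VP^{-2}$. By Lemma \ref{pruning} these $\ba$ contribute $O(\mathcal EP^{\epsilon-1})$.

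Now let $\ba=\bx+\bb\in\mathfrak M$, where $\bx$ has order $g$, and cut the space of the $\ol u$ into cubes of side $g$. On each cube meeting the region of summation, $\sum\beta_iF(\B x_i)$ varies by $O(\Lambda g/U_1)$. The region is convex, so the cubes meeting its boundary have total volume $O(Vg/U_1)$. Hence
\[ T(\ba)=q^{-(m-1)s}S(\bx)\prod_{i=1}^mP_i^sI(P_i^d\beta_i)+O(V\Lambda^2/U_1). \]
Each of the $O(\Lambda^{m+1})$ classes $\bx$ modulo $L_d^*$ accounts for $q^{m-1}$ cubes of $\mathfrak M$ modulo $\Z^m$. The error term therefore contributes $O(\mathcal E\Lambda^{2m+3}/U_1)$. This is $O(\mathcal E/\Lambda)$, because $(2m+4)\gamma\le\theta/2$. The main term contributes
\[ q^{-(m-1)(s-1)}\sum_{\substack{\bx\in\Q^m/L_d^*\\ \text{order}\le\Lambda}}S(\bx)\prod_{i=1}^m\int_{|\beta|\le C_1\Lambda P^{-d}}P_i^sI(P_i^d\beta)\D\beta. \]
The $i$th integral is $\sigma_\infty P_i^{s-d}+O(P^{s-d}/\Lambda)$. By Lemma \ref{series}, the sum can be completed with an error $O(1/\Lambda)$.
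\end{proof}

\begin{lem}\label{balanced}
If $q$ is admissible and $\bl$ is balanced, then
\[ Z(\bl)=(2c_XP^{s-d})^m(\varphi(q)|X_q|)^{1-m}+O(\mathcal EP^{-4\delta}). \]
\end{lem}
\begin{proof}
An equation $\B x_i=\pm\B x_{i'}$ determines one of the $\B u_l$ in terms of the others. It thus holds for $O(VU_1^{-s})=O(\mathcal E/P)$ tuples, and we may ignore the requirement that the points be distinct.

A prime factor of $q$ divides all of the $\B x_i$ or none. So if the $\B x_i$ are non-zero, the condition that all of them be primitive is detected by
\[ \sum_{f\mid q}\ \sum_{(f_1\cdots f_m,q)=1}\mu(f)\mu(f_1)\cdots\mu(f_m)\,\bm 1[\,ff_i\mid\B x_i\text{ for all }i\,]. \]
Put $\tau=D^{-5}$ and truncate the sum to $f,f_i\le P^\tau$. The truncated sum is $O(P^{(m+1)\tau})$, and it gives the correct value unless some $\B x_i$ is divisible by an integer $f_0$ with $P^\tau<f_0\le P$. There are $O((P/f_0)(P/q)^{m-1})$ vectors $\B z\in L$ with $|\B z|\le P$ and $f_0\mid z_i$, and hence $O(Vf_0^{-s})$ tuples with $f_0\mid\B x_i$. The truncation therefore costs $O(VP^{(m+2-s)\tau})=O(\mathcal E/P)$.

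Write $\B x_i=ff_i\B x_i'$. Then $\ol x'$ runs over the tuples of type $\bl'=(\lambda_if_i^{-1})_i$ modulo $q/f$. If $\B c'$ is a relation for $\bl'$, then $(c_i'ff_1\cdots f_m/f_i)_i$ is a relation for $\bl$. With respect to the parameters $P/f$ and $q/f$, all non-zero relations for $\bl'$ thus have size greater than $P^{\theta-m\tau}$. By Lemma \ref{basis} we may apply Lemma \ref{asymptotic} with these parameters and $P_i=P/(ff_i)$. The change of parameters multiplies $\mathcal E$ by at most $f^{dm-s}\le1$, so the errors add up to
\[ O\big(\mathcal EP^{(m+1)\tau-\gamma(1-\tau)}\big)=O(\mathcal EP^{-4\delta}). \]
The individual main terms are $O(\mathcal Ef^{dm-s}(f_1\cdots f_m)^{d-s})$, so their sum can be completed at a cost of $O(\mathcal E/P)$. As $\omega_p(0)=\sigma_p^m$, the completed sum is
\[ \sigma_\infty^mP^{m(s-d)}\prod_{p\nmid q}(\sigma_p^*)^m\prod_{p^v\|q}\big(\omega_p(v)-p^{-m(s-d)}\omega_p(v-1)\big). \]
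The substitution $\ol x=p\ol x'$ shows that the last bracket is the contribution of the primitive tuples to $\omega_p(v)$. By \eqref{hensel} and \eqref{Xq} this equals
\[ \varphi(p^v)|X_{p^v}|\,p^{-vm(s-1)}=(\sigma_p^*)^m(\varphi(p^v)|X_{p^v}|)^{1-m}, \]
and the lemma follows.
\end{proof}

\section{Unbalanced types}\label{sec-unbalanced}

For an unbalanced type we fix the short variables, as Schindler \cite{schindler} does for lopsided bihomogeneous problems. Their place is then taken by the forms $\B u_l\cdot\nabla F$ of degree $d-1$, and we must set aside the directions in which these are very singular. Similar considerations occur in \cite{BP,BS}.

For $\B u\in\CC^s$ let $\mathcal W_{\B u}$ be the set of $\hs=(\B h_1,\ldots,\B h_{d-2})$ with $(\hs,\B u)\in\mathcal W$. Define $\mathcal S$ to be the Zariski closure of
\[ \{\B u\in\CC^s:\dim\mathcal W_{\B u}\ge(d-2)s-\rho\}. \]
This is a cone containing $\B 0$, and \eqref{dimW} gives $\dim\mathcal S\le\rho$. For a subspace $E\subset\CC^s$ of dimension at most $m$, the closure of $\mathcal S+E$ has dimension at most $\rho+m$. Its degree is bounded, because $\mathcal S+E$ is a linear image of $\mathcal S\times E$. Hence
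\begin{equation}\label{countS}
|\{\B u\in\Z^s\cap(\mathcal S+E):|\B u|\le H\}|\ll H^{\rho+m}\qquad(H\ge1),
\end{equation}
uniformly in $E$.

Fix a type, and let $n$ be the number of $l$ with $U_l\le P^\theta$. We have $n<m$, since $U_1\cdots U_m\gg P$. Call $(\B u_1,\ldots,\B u_n)$ \emph{regular} if $\sum_{l\le n}t_l\B u_l\notin\mathcal S$ for all $\B t\in\CC^n\setminus\{\B 0\}$. For fixed $\B u_1,\ldots,\B u_n$ with $|\B u_l|\le CU_l$, put
\[ T_1(\ba)=\sum_{\substack{|\B u_l|\le CU_l\\ n<l\le m}}e\Big(\sum_{i=1}^m\alpha_iF(\B x_i)\Big),\qquad V_1=(U_{n+1}\cdots U_m)^s. \]
In the next proof we deal with the terms of degree $d$ first and then remove them, in the manner of Browning and Heath-Brown \cite{BHB}.

\begin{lem}\label{twostage}
Let $(\B u_1,\ldots,\B u_n)$ be regular and $1\le Q\le P^{\theta/(2D)}$. Then one of the following holds.
\begin{enumerate}[(A)]
\item One has $T_1(\ba)\ll V_1(\log P)^sQ^{-3D^4}$.
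\item One has $\ba\in\mathfrak N_n(\Lambda)$ with $\Lambda\ll Q^{dD}P^{r\theta}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $Q\ge2$. Call a tuple of indices \emph{long} if all its entries exceed $n$. Apply Lemma \ref{dichotomy} to the variables $\B u_{n+1},\ldots,\B u_m$. Either (A) holds, or there is a positive integer $g_0\le Q^D$ such that for all long $\B j\in J$ we have
\[ \alpha_{\B j}=a_{\B j}/g_0+\beta_{\B j},\qquad a_{\B j}\in\Z,\qquad|\beta_{\B j}|\le Q^D/(g_0U_{\B j}). \]
Assume the latter. If $n=0$ we are done, so let $n\ge1$.

Put $Y_l=U_lQ^{-D}\ge Q$ for $l>n$. Split the range of each coordinate of $\B u_l$ into $O(Q^D)$ progressions of difference $g_0$ with at most $Y_l$ terms. This divides the sum into pieces on which $\B u_l=\B u_l^0+g_0\B v_l$. On each piece the rational parts $a_{\B j}/g_0$ contribute a constant phase. The sum $\sum\beta_{\B j}F_{\B j}$ over the long $\B j$ is $Q^D/g_0$ times a polynomial with bounded coefficients in the bounded quantities
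\[ \B u_l/U_l=\B u_l^0/U_l+g_0Q^{-D}\,\B v_l/Y_l. \]
All its derivatives of positive order with respect to the $\B v_l/Y_l$ are thus $O(1)$, and it can be removed by partial summation. Consequently
\begin{equation}\label{pieces}
T_1(\ba)\ll V_1\max\Big|(Y_{n+1}\cdots Y_m)^{-s}\sum_{\ol v}e(G(\ol v))\Big|,
\end{equation}
where the maximum is over all sub-boxes of all pieces, and $G$ is the sum of the $\alpha_{\B j}F_{\B j}$ with $\B j$ not long.

The polynomial $G$ has degree at most $d-1$ in $\ol v$. Let $\B k$ be a long $(d-1)$-tuple. By \eqref{expand}, differencing $G$ along $\B k$ gives the symmetric form
\[ \Gamma(\B h_1,\ldots,\B h_{d-1})=g_0^{d-1}\sum_{l\le n}\alpha_{(\B k,l)}\Phi(\B h_1,\ldots,\B h_{d-1},\B u_l), \]
which is the same for all pieces. Let $\mathcal H$ be the corresponding set in Lemma \ref{weyl}, and consider the $n\times s$ matrix
\[ A(\hs)=\big(\Phi(\hs,\B u_l,\B e_\nu)\big)_{l,\nu}. \]
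It has rank less than $n$ exactly when $\hs\in\mathcal W_{\B u}$ for some $\B u=\sum_{l\le n}t_l\B u_l$ with $\B t\in\mathbb P^{n-1}(\CC)$. By regularity these $\hs$ form an algebraic set of dimension at most $(d-2)s-\rho+m$. It is defined by minors, so its degree is bounded. If it contains $\mathcal H$, then Lemma \ref{weyl} and \eqref{pieces} give (A), because $(\rho-m)/2^{d-2}\ge3D^4$.

Otherwise, for each $\B k$ there is an $\hs\in\mathcal H$ such that $A(\hs)$ has a non-zero $n\times n$ minor, of absolute value $g_{\B k}$ say. The entries of $A(\hs)$ are $O(B)$, where $B=Q^{d-2}P^\theta$, so $g_{\B k}\ll B^n$. For $l\le n$, Cramer's rule and the bound $U_l\le P^\theta$ give
\[ \|g_{\B k}g_0^{d-1}\alpha_{(\B k,l)}\|\ll B^{n-1}Q^{d-2}/Y_{\B k}\le B^nQ^{(d-1)D}/U_{(\B k,l)}. \]
There are at most $r/n$ unordered tuples $\B k$, since the $(\B k,l)$ are distinct elements of $J$. Hence $g=g_0^{d-1}\prod g_{\B k}$ satisfies $g\le\Lambda$ and \eqref{Ndef} with some $\Lambda\ll B^rQ^{(d-1)D}\le Q^{dD}P^{r\theta}$.
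\end{proof}

Let $\mathcal R(\bl)\subset\CC^m$ be the complex span of the relations of size at most $P^\eta$. We call a cluster of type $\bl$ \emph{degenerate} if $\B u(\B c)\in\mathcal S$ for some non-zero $\B c\in\mathcal R(\bl)$.

\begin{lem}\label{nondegenerate}
The total number of non-degenerate clusters of unbalanced type is $O(\mathcal M_mP^{-1/2})$.
\end{lem}
\begin{proof}
Fix the type. Suppose first that $(\B u_1,\ldots,\B u_n)$ is not regular, so that $\B u(\sum_{l\le n}t_l\B c_l)\in\mathcal S$ for some $\B t\ne\B 0$. As the cluster is non-degenerate, some $\B c_l$ with $t_l\ne0$ has size greater than $P^\eta$, and then $U_l\gg P^\eta$. Given the other variables, \eqref{countS} leaves $O(U_l^{\rho+m})$ choices for $\B u_l$. By \eqref{Dfacts} we have $\eta(s-\rho-m)\ge D/2\ge dm$. The number of these clusters is therefore $O(VP^{-dm})=O(\mathcal E)$.

Now fix a regular $(\B u_1,\ldots,\B u_n)$. It extends to at most $\int|T_1(\ba)|\D\ba$ clusters. Let $P^{-dm}\le t\le1$ and define $Q$ by $t=Q^{-3D^4}$, so that $Q\le P^{\theta/(2D)}$. We apply Lemmata \ref{twostage}, \ref{volume} and \ref{progression}, the last with $\Pi\le P^{m\theta}$. The set on which $|T_1(\ba)|>tV_1P^\epsilon$ then has volume
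\[ \ll(Q^{dD}P^{r\theta})^{r+1}P^{dm^2\theta-dm+\epsilon}q^{m-1}\ll t^{-1/2}P^{(r^2+r+dm^2)\theta-dm+\epsilon}q^{m-1}. \]
Integrating over $t$ as in Lemma \ref{pruning} and summing over $\B u_1,\ldots,\B u_n$, we find that each type has $O(\mathcal EP^{(r^2+r+dm^2)\theta+\epsilon})$ non-degenerate clusters. The result follows from Lemma \ref{few}, since
\[ (r^2+r+dm^2+m+2)\theta\le(D^2/9+D/3+2D)D^{-2}<1/3. \qedhere\]
\end{proof}

\section{Proof of Theorem \ref{moments}}\label{sec-proof}

It remains to bound the number of degenerate clusters. In such a cluster one point is almost determined by the others. We shall delete points of this kind and make a saving from the equation they leave behind.

\begin{lem}\label{extra}
Let $\bl$ be balanced, $\B c\in\Z^m\setminus\{\B 0\}$ and $\B y\in\Z^s$. If $\B c$ has only one non-zero entry, assume that $\B y\ne\B 0$. Then the number of clusters of type $\bl$ with
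\begin{equation}\label{extraeq}
F(c_1\B x_1+\cdots+c_m\B x_m+\B y)=0
\end{equation}
is $O(\mathcal EP^{\epsilon-\theta/2})$, uniformly in $\B c$ and $\B y$.
\end{lem}
\begin{proof}
Suppose first that $c_i$ is the only non-zero entry. Then \eqref{extraeq} may be replaced by $G=0$, where
\[ G=F(c_i\B x_i+\B y)-c_i^dF(\B x_i). \]
The leading part $c_i^{d-1}\B y\cdot\nabla F(\B x_i)$ does not vanish identically, as $F$ is non-singular. So $G$ is a non-zero polynomial of degree $d-1$ in $\ol u$, and it has $O(V/U_1)$ zeros in $\mathfrak U$. The sum of $e(\sum\alpha_iF(\B x_i))$ over these zeros is thus $O(V/U_1)$. Detecting the condition $G=0$ by orthogonality shows that it is also bounded by $T^\sharp(\ba)$. The claim now follows from Lemma \ref{pruning} with $\zeta=1/U_1\ll P^{-\theta}$.

Suppose next that $c_ic_{i'}\ne0$ for some $i\ne i'$. For $\B z\in L$ put $\tilde{\B z}=(\B z,\B c\cdot\B z)\in\Z^{m+1}$, and detect \eqref{extraeq} by an additional frequency. Up to terms of lower degree, the phase is then given by \eqref{phase} with $\tilde{\B b}_l$ in place of $\B b_l$. Let $\tilde{\mathcal A}_0$ be the corresponding progression. By the remark after Lemma \ref{pruning}, the number of clusters is
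\[ \ll VP^\epsilon\big(|\tilde{\mathcal A}_0|^{-1}+P^{-dm-1}\big). \]
Deleting the last coordinate maps $\tilde{\mathcal A}_0$ onto $\mathcal A_0$. Choose $l$ with $\B c\cdot\B b_l\ne0$, and put $\B z=q\B e_i$ and $\B z'=q\B e_{i'}$. The vectors
\[ t\,\tilde{\B z}\,\tilde{\B z}'\,\tilde{\B b}_l^{\,d-2}=\big(\B 0,\ tq^2c_ic_{i'}(\B c\cdot\B b_l)^{d-2}\big)\qquad(1\le t\le U_l) \]
are distinct, and they are integral combinations of the $\tilde{\B b}_{\B j}$ with coefficients $O(U_{\B j})$. Hence $|\tilde{\mathcal A}_0|\gg U_1|\mathcal A_0|$, and Lemma \ref{progression} gives the bound $O(\mathcal EP^{\epsilon-\theta})$.
\end{proof}

\begin{lem}\label{degenerate}
The total number of degenerate clusters is $O(\mathcal M_mP^{-\theta/5})$.
\end{lem}
\begin{proof}
Put $H=P^\eta$. Given a degenerate cluster, choose a basis of $\mathcal R=\mathcal R(\bl)$ consisting of relations of size at most $H$. There are $O(H^{m^2})$ possible bases, and we count the clusters belonging to a fixed one. For $\mathcal I\subset\{1,\ldots,m\}$ let $\mathcal R_{\mathcal I}$ be the space of vectors in $\mathcal R$ supported on $\mathcal I$. By Cramer's rule, $\mathcal R_{\mathcal I}$ has a basis consisting of integral combinations of the fixed basis with coefficients $O(H^{m-1})$. We fix one for each $\mathcal I$. Its members are relations of size $O(H^m)$, and this is less than $P^\theta$. In particular, each has at least two non-zero entries.

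Start with $\mathcal I=\{1,\ldots,m\}$. As long as there is a non-zero $\B c'\in\mathcal R_{\mathcal I}$ with $\B u(\B c')\in\mathcal S$, choose $i$ with $c_i'\ne0$ and a member $\B c$ of the basis of $\mathcal R_{\mathcal I}$ with $c_i\ne0$. Then $\B c-(c_i/c_i')\B c'$ lies in $\mathcal R_{\mathcal I\setminus\{i\}}$, so that
\begin{equation}\label{delete}
\B u(\B c)\in\mathcal S+\B u(\mathcal R_{\mathcal I\setminus\{i\}}).
\end{equation}
The right hand side depends only on the $\B x_j$ with $j\in\mathcal I\setminus\{i\}$. Once these are given, \eqref{countS} leaves $O(H^{m(\rho+m)})$ choices for the integral vector $\B u(\B c)$, and hence for $\B x_i$. Now delete $i$ from $\mathcal I$ and repeat.

There are $O(1)$ possibilities for the sequence of pairs $(i,\B c)$, and we fix one. The process ends with a set $\mathcal I$ of cardinality $k$, where $1\le k<m$. The cluster $(\B x_j)_{j\in\mathcal I}$ is non-degenerate, because its relations of size at most $H$ lie in $\mathcal R_{\mathcal I}$. By Lemma \ref{nondegenerate} there are $O(\mathcal M_kP^{-1/2})$ such clusters of unbalanced type.

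If its type is balanced, then $\mathcal R_{\mathcal I}=\{\B 0\}$. Let $(i,\B c)$ be the last pair of the sequence. By \eqref{delete} the vector $\B u=\B u(\B c)$ lies in $\mathcal S$, so it belongs to a fixed set of cardinality $O(H^{m(\rho+m)})$. Since $F(\B x_i)=0$, we have
\[ F\Big(\sum_{j\in\mathcal I}c_j\B x_j-q\B u\Big)=0. \]
At least one $c_j$ with $j\in\mathcal I$ is non-zero. If exactly one is, then $\B u\ne\B 0$, because $\B x_i$ and $\B x_j$ represent distinct points. We may therefore apply Lemma \ref{extra} with $k$ in place of $m$. Summing over $\B u$ and the types, we obtain $O(H^{m(\rho+m)}\mathcal M_kP^{\epsilon-\theta/2})$ choices for $(\B x_j)_{j\in\mathcal I}$.

Restoring the deleted points, of which there are at most $m-1$, we find that the number of degenerate clusters is
\[ \ll H^{m^2(\rho+m+1)}P^{\epsilon-\theta/2}\max_{k<m}\mathcal M_k. \]
Here $m^2(\rho+m+1)\eta\le2m^2\rho\eta\le2\theta/9$. Moreover, \eqref{range} gives
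\[ \mathcal M_k=\mathcal M_m(q^{s-2}P^{d-s})^{m-k}\le\mathcal M_mP^{2m\delta}\le\mathcal M_mP^{\theta/24}. \]
Since $\frac12-\frac29-\frac1{24}>\frac15$, the lemma follows.
\end{proof}

By Lemma \ref{few} there are $\varphi(q)^{m-1}+O(q^{m-1}P^{-1/2})$ balanced types. By \eqref{Xq} the main term in Lemma \ref{balanced} is $O(\mathcal E)$. Inserting Lemmata \ref{balanced}, \ref{nondegenerate} and \ref{degenerate} into \eqref{start}, and noting that $\theta/5\ge4\delta$, we obtain
\[ \sum_{a\in X_q}\big(N(P;a)\big)_m=(c_XP^{s-d})^m|X_q|^{1-m}+O(\mathcal M_mP^{-4\delta}). \]
The main term is $\kappa^m|X_q|$, and \eqref{Xq} shows that $\mathcal M_m\ll P^\epsilon\kappa^m|X_q|$. This proves Theorem \ref{moments}.

\section{The least height of a lift}

We now deduce Theorem \ref{lifting}. For $m=2$ we have $dr=d^2+d$, and \eqref{variance} follows from Theorem \ref{moments} by averaging the identity
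\[ (N-\kappa)^2=(N)_2+(1-2\kappa)N+\kappa^2. \]
Put $P_q=|X_q|^{1/(s-d)}$, so that $P_q\gg q$ by \eqref{Xq}. Take $P=KP_q$. Then $\kappa=c_XK^{s-d}$, and we may assume that $\kappa\ge1$, since otherwise the claim is trivial. Each $a$ with $h(a)>P$ contributes $1$ to the sum in \eqref{variance}, so the proportion of such $a$ is $O(K^{d-s}+q^{-\delta})$. On the other hand, there are only $O(K^{d-s}|X_q|)$ rational points of height at most $P_q/K$, and hence at most that many $a$ with $h(a)\le P_q/K$. This proves Theorem \ref{lifting}.\\

Theorem \ref{poisson} follows from the Bonferroni inequalities. For integers $N\ge0$ and $0\le k<m$ these state that
\[ 0\le(-1)^{m-k}\Big(\bm 1[N=k]-\sum_{j=0}^{m-k-1}(-1)^j\frac{(N)_{k+j}}{k!\,j!}\Big)\le\frac{(N)_m}{k!\,(m-k)!}. \]
We may assume that $q$ is large in terms of $t$. Then $P\gg_tq$, and Theorem \ref{moments} applies. Average the inequalities once with $N=N(P;a)$ over $a\in X_q$, and once with $N$ a Poisson variable of mean $t$. The factorial moments up to order $m$ agree to within $O_t(q^{-\delta})$. Up to this error, the two probabilities of the event $N=k$ therefore lie in a common interval of length $t^m/(k!\,(m-k)!)$, as required.\\

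The exceptional set in Theorem \ref{lifting} cannot be dispensed with. Let $d$ be even and $F=x_1^d-x_2^d-\cdots-x_s^d$. Fix a prime $p\nmid d$, and take $q=p^{v+1}$ with $v\ge1$ and $a=(1:1:p^v:0:\cdots:0)$. A primitive lift $\B x$ of $a$ has $x_1\equiv x_2\not\equiv0\pmod p$ and $x_1^d\equiv x_2^d\pmod{p^{vd}}$, whence $p^{vd}\mid x_1-x_2$. Since $x_3\ne0$ we cannot have $x_1=x_2$, and so $h(a)\ge\frac12(q/p)^d$.

Likewise, the number of variables in Theorem \ref{moments} has to grow with $m$. Suppose that $X$ contains a rational line, that $q$ is a large prime and that $\kappa=1$. The line carries $\gg q^2$ points of height at most $P$, and these fall into at most $q+1$ classes. The sum of $(N(P;a))_m$ is then $\gg q^{m+1}$, which is of larger order than $|X_q|$ once $m\ge s-2$. One may still expect the error $t^m/(k!\,(m-k)!)$ in Theorem \ref{poisson} to be superfluous, so that an exact Poisson law holds on a fixed hypersurface. We have not proved this, and the example shows that a proof by moments would first have to remove the classes lying on special subvarieties.

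\begin{thebibliography}{99}

\bibitem{AGM} G. Aggarwal, A. Ghosh and J. Marklof, \emph{Fine-scale statistics for $\Q^n$}, arXiv:2606.09591.

\bibitem{AB} E. Assing and V. Blomer, \emph{The density conjecture for principal congruence subgroups}, Duke Math. J. \textbf{173} (2024), 1359--1426.

\bibitem{birch} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{brandes} J. Brandes, \emph{Forms representing forms and linear spaces on hypersurfaces}, Proc. London Math. Soc. (3) \textbf{108} (2014), 809--835.

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. \textbf{19} (2017), 357--394.

\bibitem{BP} T. D. Browning and S. Prendiville, \emph{Improvements in Birch's theorem on forms in many variables}, arXiv:1402.4489.

\bibitem{BS} T. D. Browning and W. Sawin, \emph{Free rational points on smooth hypersurfaces}, arXiv:1906.08463.

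\bibitem{dav} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, second edition, Cambridge University Press, 2005.

\bibitem{GK} K. Golubev and A. Kamber, \emph{On Sarnak's density conjecture and its applications}, arXiv:2004.00373.

\bibitem{GN} A. Gorodnik and A. Nevo, \emph{Lifting, restricting and sifting integral points on affine homogeneous varieties}, arXiv:1009.5217.

\bibitem{HSS} Z. Huang, D. Schindler and A. Shute, \emph{Optimal quantitative weak approximation for projective quadrics}, arXiv:2405.05592.

\bibitem{vI} J.-W. M. van Ittersum, \emph{Quantitative results on Diophantine equations in many variables}, arXiv:1709.05126.

\bibitem{JK} S. Jana and A. Kamber, \emph{On the local $L^2$-bound of the Eisenstein series}, arXiv:2210.16291.

\bibitem{KL} A. Kamber and H. Lavner, \emph{Optimal lifting for the projective action of $\mathrm{SL}_3(\Z)$}, arXiv:1908.06682.

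\bibitem{MS} Y. Matsuzawa and Y. Suzuki, \emph{Distribution of rational points on random Fano hypersurfaces}, arXiv:2310.13408.

\bibitem{peyre} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem{sardari} N. T. Sardari, \emph{Optimal strong approximation for quadratic forms}, Duke Math. J. \textbf{168} (2019), 1887--1927.

\bibitem{sarnak} P. Sarnak, \emph{Letter to S. D. Miller and N. T. Sardari on optimal strong approximation}, 2015.

\bibitem{schindler} D. Schindler, \emph{Manin's conjecture for certain biprojective hypersurfaces}, J. Reine Angew. Math. \textbf{714} (2016), 209--250.

\end{thebibliography}

\end{document}
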